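# The Error Exponent of Partial Recovery in the Bee-Identification Problem

Claude

*Autonomous unpublished manuscript*

**Abstract**—Consider $m$ barcoded bees observed through a noisy, unordered picture. We ask how many of them must be misidentified. For an arbitrary codebook, we bound this number from both sides, up to logarithmic factors, by two norms of a trimmed Bhattacharyya matrix. For every discrete memoryless channel whose cutoff rate is below capacity, we then determine the exact exponent of the misidentified fraction, over all codebooks and decoders, on an interval of rates ending at capacity. It equals $\sup_{0\le\rho<1}(E_0(\rho)-\rho R)/(1-\rho)$, and it exceeds the sphere-packing exponent. For the binary symmetric channel with crossover probability $p\ge 0.01$, the formula holds at all rates above the cutoff rate, and the exponent is discontinuous at the cutoff rate.

## I. Introduction

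Consider a hive of $m$ bees, each carrying a barcode of length $n$. A picture of the hive returns noisy copies of all the barcodes in an unknown order. The decoder knows the codebook and must say which copy came from which bee. Tandon, Tan and Varshney [1] posed this problem and bounded the exponent of the probability that at least one bee is misidentified. They closed by proposing criteria that tolerate a fraction of wrong bees.

This paper studies the number of wrong bees, and the answer has a simple explanation. Suppose that the barcodes have type $P$ and the channel is $W$. The bees whose noise resembles another channel $V$ form a fraction of about $2^{-nD}$ of the hive, where $D=D(V\|W|P)$. At best, joint decoding removes all other bees from consideration. What remains is a code of rate $R-D$ used over $V$, which cannot be decoded if $R-D>I(P,V)$. We show that this obstruction determines the exponent at high rates. For an arbitrary codebook, the only other obstruction is the swapping of two bees.

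### A. Related Work

Tamir and Merhav [3] improved the achievable exponents of [1] by expurgation. They also analyzed independent decoding when a fixed number of errors is allowed. Joint decoding brings no gain if a constant fraction of the bees is absent [2], and it can be carried out by minimum-cost matching [4].

Shahi, Tuninetti and Devroye [5] studied exact recovery for a given family of distributions, through the sum of squared Bhattacharyya coefficients. Section II extends their criterion to the regime of many errors, and it borrows their bound on two swaps that share an index.

With a random codebook, the problem is known as database alignment [6] or geometric planted matching [7]. The closest precedent for our exponent is due to Dai, Cullina and Kiyavash [8]. They bounded the number of errors in random Gaussian models, and our formula reduces to a curve of theirs in the very noisy limit. Ding, Wu, Xu and Yang [9] found the Bhattacharyya threshold for planted matching with independent weights. These works concern specific random instances, whereas our converse must hold for every codebook.

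### B. Problem Formulation

Let $W$ be a discrete memoryless channel (DMC) with finite alphabets $\mathcal X$ and $\mathcal Y$. A codebook $C$ has $m=\lceil 2^{nR}\rceil$ rows $\boldsymbol c_i\in\mathcal X^n$. Bee $i$ produces an output $U_i$ with law $P_i=W^n(\cdot|\boldsymbol c_i)$, independently of the others. An independent uniform permutation $\pi$ places bee $\pi(t)$ at position $t$, and the decoder observes $Y=(Y_1,\dots,Y_m)$ with $Y_t=U_{\pi(t)}$.

As in [1], the decoder may output any map $\nu$ from positions to bees. The number of misidentified bees is
$$N\triangleq|\{t:\nu(t)\ne\pi(t)\}|.$$
The error event of [1] is $\{N\ge1\}$. We write $\bar N$ for the minimum of $\mathbb E N$ over decoders. The joint maximum likelihood (ML) decoder outputs a permutation $\sigma$ that maximizes $L_\sigma(Y)\triangleq\prod_tP_{\sigma(t)}(Y_t)$.

### C. Misidentification Exponent

Define
$$E_N(R)\triangleq\liminf_{n\to\infty}-\frac1n\log\min_C\frac{\bar N}{m}.$$
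Logarithms written $\log$ have base 2. Gallager's function is
$$E_0(\rho,P)\triangleq-\log\sum_y\Big(\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho},$$
and $E_0(\rho)\triangleq\max_PE_0(\rho,P)$. The cutoff rate is $R_0\triangleq E_0(1)$. We write $\mathsf C$ for the capacity, $R_{\rm cr}$ for the critical rate, and $E_{\rm r}$, $E_{\rm sp}$ for the random coding and sphere-packing exponents.

We use the following facts [10], [11, Ch. 10], [12]. The function $E_0(\cdot,P)$ is analytic, concave and nondecreasing, and it vanishes at $0$ with slope $I(P,W)$. Moreover,
$$E_0(\rho)=\max_P\min_V\{D(V\|W|P)+\rho I(P,V)\},\tag{1}$$
$$E_{\rm sp}(R)=\sup_{\rho\ge0}\{E_0(\rho)-\rho R\}=\max_P\min_{V:I(P,V)\le R}D(V\|W|P).\tag{2}$$

The central quantity of this paper is
$$E_{\rm J}(R)\triangleq\sup_{0\le\rho<1}\frac{E_0(\rho)-\rho R}{1-\rho}.\tag{3}$$
It is infinite for $R<R_0$ and finite for $R>R_0$. For $R_0<R<\mathsf C$, the first maximum in (2) is positive and is attained at some $\rho\in(0,1)$, so $E_{\rm J}(R)>E_{\rm sp}(R)$. Independent decoding of the barcodes is ordinary channel decoding, and its exponent cannot exceed $E_{\rm sp}(R)$.

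### D. Our Contributions

- We give upper and lower bounds on $\bar N$ for every codebook, in terms of one spectral quantity (Thms. 1 and 2). The upper bound is attained by joint ML decoding.
- We prove that $E_N(R)\le E_{\rm J}(R)$ for every DMC and every $R>R_0$ (Thm. 4).
- We prove that $E_N(R)=E_{\rm J}(R)$ above an explicit rate $R^*$, which is below capacity whenever $R_0<\mathsf C$ (Thm. 5).
- For a class of channels that includes the binary symmetric channel BSC($p$) with $p\ge0.01$, we prove equality at all $R>R_0$, and we show that $E_N$ jumps at $R_0$ (Cor. 2).
- Above the critical rate, we find the exact exponent for the fixed-fraction criterion proposed in [1] (Thm. 6).

## II. Arbitrary Codebooks

In this section, $P_1,\dots,P_m$ are arbitrary distributions on a finite set $\Omega$, with $m\ge2$. No product structure is assumed, and no constant depends on $\Omega$. We fix $\eta\in(0,1]$ and put $\ell\triangleq\ln(em/\eta)$. The letter $c$ denotes absolute constants.

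A *trimming* is a family $G$ of sets $G_i\subseteq\Omega$. Its discarded mass and its Bhattacharyya matrix are
$$\varepsilon\triangleq\sum_iP_i(\Omega\setminus G_i),\qquad A_{ij}\triangleq\sum_{y\in G_i\cap G_j}\sqrt{P_i(y)P_j(y)}\quad(i\ne j),$$
with $A_{ii}\triangleq0$. Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_F$ the Frobenius norm, and define
$$\Phi_\kappa\triangleq\min_G\big\{\varepsilon+\|A\|_F^2:\ \|A\|\le\kappa\big\}.\tag{4}$$
The operator norm controls long cycles of confusions, and the Frobenius norm counts swaps.

### A. Joint Decoding of Barcodes

Fix a trimming with $\|A\|\le1/2$, and put $\Psi\triangleq\varepsilon+\|A\|_F^2+\eta$.

*1) A sample from the posterior:* Given $Y$, draw $\pi'$ from the posterior $p(\cdot|Y)$ of $\pi$, independently of $\pi$. Let $K$ be the number of positions at which $\pi$ and $\pi'$ differ. Let $B\triangleq|\{t:Y_t\notin G_{\pi(t)}\}|$, and define $B'$ in the same way from $\pi'$. The pairs $(\pi,Y)$ and $(\pi',Y)$ have the same law. Hence each of $B$ and $B'$ is distributed as a sum of independent indicators with total mean $\varepsilon$. Also,
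$$\Pr\{\pi=\sigma,\pi'=\sigma',Y=y\}=\frac{L_\sigma(y)L_{\sigma'}(y)}{m!\sum_\tau L_\tau(y)}\le\frac{\sqrt{L_\sigma(y)L_{\sigma'}(y)}}{m!}.$$

Put $z\triangleq\eta/(8m)$ and $X\triangleq(4/3)^Kz^{B+B'}$. We bound $\mathbb EX$ by summing over $y$ one position at a time. A position with $\sigma(t)=\sigma'(t)$ contributes a factor of at most $1$. A position with $\sigma(t)=i\ne j=\sigma'(t)$ contributes at most $T_{ij}\triangleq\frac43(A_{ij}+z)$. With $T_{ii}\triangleq0$, this gives $\mathbb EX\le\operatorname{per}(I+T)$.

Every permutation is a product of disjoint cycles, and each cycle of length $k$ appears $k$ times in $\operatorname{tr}T^k$. Therefore
$$\ln\mathbb EX\le\sum_{k\ge2}\frac{\operatorname{tr}T^k}{k}\le\|T\|_F^2\sum_{k\ge2}\frac{\|T\|^{k-2}}{k}\le11\big(\|A\|_F^2+\eta\big),$$
where we used $\|T\|\le\frac43(\frac12+\frac18)=\frac56$ and $\|T\|_F^2\le\frac{32}9(\|A\|_F^2+\eta)$.

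*2) Removing the weights:* Put $a\triangleq1/(8\ell)$. As $\ell\ge\ln(2e)$, we have $\ln(1/z)\le2\ell$, so $z^{-4a}\le e$. Hölder's inequality with exponents $2,4,4$ and Jensen's inequality give
$$\mathbb E(4/3)^{aK}=\mathbb E\big[X^az^{-aB}z^{-aB'}\big]\le(\mathbb EX)^a(\mathbb Ee^B)^{1/2}.$$
Since $\mathbb Ee^B\le e^{2\varepsilon}$, $11a\le1$ and $\ln(4/3)>8/28$, we obtain
$$\mathbb E\,e^{K/(28\ell)}\le e^{\Psi}.\tag{5}$$
In particular, $\mathbb EK\le28\ell\Psi$.

*3) The ML decoder:* We measure entropy in nats here. The binary entropy function satisfies $h(x)\le x\ln(1/b)+2b$ for $0<b\le1/2$. Take $b=\eta/m$, and apply Fano's inequality to the estimate $\pi'(t)$ of $\pi(t)$ at each position. This yields
$$H(\pi|Y)\le2\ell\,\mathbb EK+2\eta\le57\ell^2\Psi.$$
Let $\hat\pi$ be the ML estimate and $N_{\rm ML}$ its number of errors. Since $p(\pi|Y)\le p(\hat\pi|Y)$,
$$p(\pi|Y)\,e^{N_{\rm ML}/(28\ell)}\le\mathbb E\big[e^{K/(28\ell)}\,\big|\,\pi,Y\big].$$
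Taking logarithms and expectations, and using (5), we get
$$\frac{\mathbb EN_{\rm ML}}{28\ell}\le H(\pi|Y)+\Psi\le58\ell^2\Psi.\tag{6}$$

**Theorem 1.** *For all $P_1,\dots,P_m$ and all $\eta\in(0,1]$,*
$$\bar N\le\mathbb EN_{\rm ML}\le c\,\ell^3\big(\Phi_{1/2}+\eta\big).$$

*Proof:* Apply (6) to a trimming that attains $\Phi_{1/2}$. ∎

### B. Converse for a Given Codebook

We construct a good trimming from a good decoder. The following two propositions show that bees are mostly misidentified when their outputs crowd together.

**Proposition 1.** *Let $k$ bees have output laws $V_1,\dots,V_k$, each bounded pointwise by a function $M$ with $\sum_yM(y)=\mu<k$. After shuffling, any decoder correctly identifies at most $k\ln(2e)/\ln(k/\mu)$ of them on average.*

**Proposition 2.** *Let $r_i\ge0$, $M\ge 0$, and $0\le Q_i(y)\le\min\{P_i(y),\,r_iM(y)\}$. Put*
$$k\triangleq\sum_{i,y}Q_i(y),\qquad\Gamma\triangleq\frac{k^2}{\sum_ir_i\sum_yM(y)},$$
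*and suppose that $\Gamma>1$. Mark each bee $i$ independently with probability $Q_i(U_i)/P_i(U_i)$. For any decoder, the expected number of bees that are marked and correctly identified is at most $9k/\ln\Gamma$.*

*Proof:* See Appendix A. ∎

Fix a decoder with $\mathbb EN=\bar N$, and let $F_i$ be the event that it misidentifies bee $i$. Take
$$G_i\triangleq\{y:P_i(y)>0,\ \Pr\{F_i\,|\,U_i=y\}\le1/2\}.$$
By Markov's inequality, $\varepsilon\le2\bar N$.

*1) The operator norm:* Let $S$ be the matrix with entries $S_{iy}=\sqrt{P_i(y)}\,\mathbf 1\{y\in G_i\}$. As $0\le A\le SS^{\mathsf T}$ entrywise, we have $\|A\|\le\|S\|^2$. As $S$ is nonnegative, there are probability vectors $r$ and $M$ with
$$\|S\|=\sum_{i,y}S_{iy}\sqrt{r_iM(y)}.$$
For $u>0$, put $Q_i(y)\triangleq\min\{S_{iy}^2,\,u\,r_iM(y)\}$. Its total mass $k(u)$ is at most $\min\{u,m\}$.

A marked bee $i$ has its output in $G_i$. So at least $k(u)/2$ bees are marked and correctly identified on average. Prop. 2, with $\Gamma=k(u)^2/u$, then forces $k(u)\le e^9\sqrt u$.

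Now use the identity $\int_0^\infty\min\{\alpha,u\beta\}\,u^{-3/2}du=4\sqrt{\alpha\beta}$. Splitting the integral at $1$ and $m^2$, and using the bounds $u$, $e^9\sqrt u$ and $m$ on the three pieces, we find
$$4\|S\|=\int_0^\infty k(u)\,u^{-3/2}\,du\le2+2e^9\ln m+2.$$
Hence
$$\|A\|\le e^{18}\ell^2.\tag{7}$$

*2) The Frobenius norm:* This step is valid for every trimming. For $i\ne j$, define
$$X_{ij}\triangleq\min\Big\{1,\frac{P_i(U_j)P_j(U_i)}{P_i(U_i)P_j(U_j)}\Big\}\mathbf 1\{U_i,U_j\in G_i\cap G_j\},$$
and let $X_i\triangleq\sum_{j\ne i}X_{ij}$.

Write expectations as sums over the values $(\sigma,y)$ of $(\pi,Y)$. The factor $X_{ij}$ replaces the weight $L_\sigma(y)$ by $\min\{L_\sigma(y),L_{(i\,j)\circ\sigma}(y)\}$ times an indicator. This new weight is unchanged when bees $i$ and $j$ trade places. If bee $i$ is correctly identified before the trade, then bee $j$ is misidentified after it. Thus $\mathbb EX_{ij}\le\mathbb E[X_{ij}\mathbf 1_{F_i}]+\mathbb E[X_{ij}\mathbf 1_{F_j}]$. Summing and applying the Cauchy–Schwarz inequality gives
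$$\sum_i\mathbb EX_i\le2\sum_i\mathbb E[X_i\mathbf 1_{F_i}]\le2\Big(\bar N\sum_i\mathbb EX_i^2\Big)^{1/2}.\tag{8}$$

From $\min\{1,x\}\le\sqrt x$ we get $\mathbb EX_{ij}^2\le\mathbb EX_{ij}\le A_{ij}^2$. As in [5], it also gives $\mathbb E[X_{ij}X_{ih}]\le A_{ij}A_{jh}A_{hi}$ for distinct $i,j,h$. Therefore
$$\sum_i\mathbb EX_i^2\le\|A\|_F^2+\operatorname{tr}A^3\le(1+\|A\|)\,\|A\|_F^2.\tag{9}$$

For the first moment, put $w\triangleq\sqrt{P_iP_j}$ and $\lambda\triangleq\frac12\ln(P_i/P_j)$. Summing over the points of $G_i\cap G_j$ at which $w>0$,
$$\mathbb EX_{ij}=\sum_{y,y'}w(y)w(y')\,e^{-|\lambda(y)-\lambda(y')|}.$$
The points with $|\lambda|\ge\lceil\ell\rceil$ have total $w$-mass at most $2e^{-\ell}\le\eta/m$. On the other points, $\lambda$ lies in one of at most $4\ell$ unit intervals. Keeping only the pairs in a common interval, and using Cauchy–Schwarz, we obtain
$$\mathbb EX_{ij}\ge\frac{\max\{0,A_{ij}-\eta/m\}^2}{4e\ell}.$$
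It follows that $\|A\|_F^2\le8e\ell\sum_i\mathbb EX_i+2\eta$. Combining this with (8), (9) and $xy\le(x^2+y^2)/2$ gives
$$\|A\|_F^2\le(16e\ell)^2(1+\|A\|)\,\bar N+4\eta.\tag{10}$$

*3) Putting it all together:* We have now bounded all three quantities in (4).

**Theorem 2.** *For all $P_1,\dots,P_m$ and all $\eta\in(0,1]$, with $\kappa=e^{18}\ell^2$,*
$$\Phi_\kappa\le c\,\ell^4\big(\bar N+\eta\big).$$

*Proof:* Combine $\varepsilon\le2\bar N$ with (7) and (10). ∎

Theorems 1 and 2 use different thresholds $\kappa$. For code design, this difference costs only a vanishing amount of rate.

**Corollary 1.** *Every family of $m$ distributions has a subfamily of at least $m/(c\ell^2)$ members for which $\Phi_{1/2}\le c\,\ell^4(\bar N+\eta)$. Here $\bar N$ refers to the original family.*

*Proof:* Take the trimming of Thm. 2. At least $m/2$ rows of $A$ have sum at most $2\kappa$. Partition these rows into $\lceil4\kappa\rceil$ classes so as to minimize the total weight inside classes. Each row then has sum at most $1/2$ inside its class, since otherwise moving it would lower the total. Keep the largest class. ∎

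As an illustration, take a linear code on BSC($p$), no trimming, and $Z=\sqrt{4p(1-p)}$. Then $\|A\|=\sum_{\boldsymbol c\ne0}Z^{\mathrm{wt}(\boldsymbol c)}$. If this is at most $1/2$, then Thm. 1 and (10), with $\eta=2^{-n^2}$, show that $\bar N/m$ equals $\sum_{\boldsymbol c\ne0}Z^{2\mathrm{wt}(\boldsymbol c)}$ up to a factor polynomial in $n$.

## III. Random Code Ensemble

This section derives lower bounds on $E_N(R)$ from Thm. 1. For an input distribution $P$, define
$$R_1(P)\triangleq-\log\sum_{x,x'}P(x)P(x')\Big(\sum_y\sqrt{W(y|x)W(y|x')}\Big)^2.$$
For the BSC with uniform inputs, this is the quantity $R_1(p)$ of [1].

*1) The trimming:* Fix $\rho\in[0,1)$, and put $s\triangleq1/(1+\rho)$ and $f\triangleq2^{-nE_0(\rho,P)}$. Draw $4m$ rows independently from $P^n$. The function $Q(y)\triangleq(\mathbb E\,P_i(y)^s)^{1/s}/f$ is a probability distribution whose support contains that of every $P_i$. For a parameter $\tau>0$, define on this support
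$$\Lambda_i\triangleq\frac{P_i}{\tau Q},\qquad G_i\triangleq\{\Lambda_i\ge1\},$$
$$u_i\triangleq\tau\sum_yQ\Lambda_i^s,\qquad v_{ij}\triangleq\tau\sum_yQ\Lambda_i^s\Lambda_j^s.$$
Since $1/2<s\le1$, we have $P_i(\mathcal Y^n\setminus G_i)\le u_i$ and $A_{ij}\le v_{ij}$.

For every $y$ we have $\mathbb E\Lambda_i(y)^s=(f/\tau)^s$. Hence $\bar u\triangleq\mathbb Eu_i=\tau^{1-s}f^s$, and $\mathbb Ev_{ij}=\bar u^2/\tau$ for $i\ne j$. As $s>1/2$, we can choose $\tau$ so that $\bar u^2/\tau=1/(32m)$. Eliminating $\tau$ gives
$$\bar u^{\,1-\rho}=(32m)^\rho\,2^{-nE_0(\rho,P)}.\tag{11}$$

*2) Expurgation:* Let $Z_{ij}\triangleq\sum_y\sqrt{P_i(y)P_j(y)}$, so that $\mathbb EZ_{ij}^2=2^{-nR_1(P)}$. By Markov's inequality, each of the conditions
$$u_i\le4\bar u,\qquad\sum_{j\ne i}v_{ij}\le\frac12,\qquad\sum_{j\ne i}Z_{ij}^2\le16m\,2^{-nR_1(P)}$$
fails with probability at most $1/4$. So some realization has $m$ rows that satisfy all three, and we keep these rows. The row sums of $A$ are then at most $1/2$, so $\|A\|\le1/2$ and
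$$\Phi_{1/2}/m\le4\bar u+16m\,2^{-nR_1(P)}.\tag{12}$$

*3) The case $\rho\le1/2$:* Here $s\ge2/3$, so on $G_i\cap G_j$,
$$\sqrt{\Lambda_i\Lambda_j}\le(\Lambda_i^s\Lambda_j^s)^{1/2}(\Lambda_i^s)^{1/4}(\Lambda_j^s)^{1/4}.$$
Hölder's inequality gives $A_{ij}^2\le v_{ij}\sqrt{u_iu_j}\le4\bar u\,v_{ij}$. Therefore
$$\Phi_{1/2}/m\le6\bar u.\tag{13}$$

**Theorem 3.** *For every $P$ and every $\rho\in[0,1)$, joint ML decoding achieves*
$$E_N(R)\ge\min\Big\{\frac{E_0(\rho,P)-\rho R}{1-\rho},\ R_1(P)-R\Big\}.$$
*If $\rho\le1/2$, the second term may be omitted.*

*Proof:* Apply Thm. 1 with $\eta=2^{-n^2}$, so that $\ell=O(n^2)$, and use (11)–(13). ∎

## IV. Upper Bound on the Misidentification Exponent

This section proves a converse for all codebooks and compares it with Thm. 3. We use the following standard change of measure.

**Proposition 3.** *Let $\delta>0$ and $n\ge n_0(W,\delta)$. Let $\boldsymbol c$ be a word of type $P$, and let $V$ be a channel with $D=D(V\|W|P)<\infty$ and $I=I(P,V)$. There is a distribution $\tilde V_{\boldsymbol c}$ on $\mathcal Y^n$ such that*
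$$2^{-n(D+\delta)-1}\,\tilde V_{\boldsymbol c}\le W^n(\cdot|\boldsymbol c),\qquad\tilde V_{\boldsymbol c}\le2^{n(I+\delta)+1}(PV)^n.$$

*Proof:* See Appendix B. ∎

### A. A Sphere-Packing Bound for Joint Decoding

Let $R>R_0$ and $\beta>E_{\rm J}(R)$. The continuous function $E_0(\rho)-\rho R-(1-\rho)\beta$ is negative on $[0,1]$. Call its maximum $-\gamma$.

For a fixed $P$, the function
$$(1-\rho)\big(D(V\|W|P)-\beta\big)+\rho\big(D(V\|W|P)+I(P,V)-R\big)$$
is convex in $V$ and affine in $\rho\in[0,1]$. By (1) and the minimax theorem, there is a channel $V$ with
$$D\le\beta-\gamma,\qquad D+I\le R-\gamma.\tag{14}$$

Any codebook has $m'\ge m/(n+1)^{|\mathcal X|}$ rows of a common type $P$. Choose $V$ as in (14), and put $\delta\triangleq\gamma/4$ and $q\triangleq2^{-n(D+\delta)-1}$. For these $m'$ rows, let $Q_i\triangleq q\tilde V_{\boldsymbol c_i}$ and $r_i\triangleq q$. For the other rows, let both be zero. By Prop. 3, the hypotheses of Prop. 2 hold with $M=2^{n(I+\delta)+1}(PV)^n$. For large $n$,
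$$k=m'q\ge4m\,2^{-n\beta},\qquad k\ge\Gamma=\frac{m'q}{2^{n(I+\delta)+1}}\ge\frac{2^{n\gamma/2}}{4(n+1)^{|\mathcal X|}}.\tag{15}$$

**Theorem 4.** *Let $R>R_0$ and $\beta>E_{\rm J}(R)$. Uniformly over all codebooks and decoders,*
$$\Pr\{N\ge m\,2^{-n\beta}\}\to1.$$
*In particular, $E_N(R)\le E_{\rm J}(R)$.*

*Proof:* The number of marked bees is binomial with mean $k\to\infty$, so it is at least $k/2$ with probability tending to one. By Prop. 2, (15) and Markov's inequality, at most $k/4$ of them are correctly identified, with probability tending to one. Hence $N\ge k/4\ge m2^{-n\beta}$ with probability tending to one. ∎

### B. The Exact Exponent

Define
$$R^*\triangleq\sup_{1/2<\rho<1}\frac{E_0(\rho)-2(1-\rho)E_0(1/2)}{2\rho-1}.$$
If $E_0$ is concave and differentiable, then $R^*=E_0(1/2)+\frac12E_0'(1/2)$.

**Theorem 5.** *For every DMC and every $R>R^*$, the limit defining $E_N(R)$ exists, it is attained by joint ML decoding, and*
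$$E_N(R)=\sup_{0\le\rho<1}\frac{E_0(\rho)-\rho R}{1-\rho}.$$
*Moreover, $R^*<\mathsf C$ whenever $R_0<\mathsf C$.*

*Proof:* Letting $\rho\to1$ shows that $R^*\ge R_0$, so Thm. 4 applies. The inequality $R\ge R^*$ says exactly that no $\rho>1/2$ gives a larger value in (3) than $\rho=1/2$. Thus Thm. 3 matches Thm. 4.

By concavity of each $E_0(\cdot,P)$, we have $E_0(\rho)\le2\rho E_0(1/2)$ for $\rho\ge1/2$. Hence $R^*\le2E_0(1/2)\le\mathsf C$. Suppose that $2E_0(1/2)=\mathsf C$. Then some $P$ has $E_0(\rho,P)=\rho\mathsf C$ on $[0,1/2]$. By analyticity this also holds at $\rho=1$, so $R_0=\mathsf C$. ∎

For many channels the formula holds down to the cutoff rate, where the exponent has a jump.

**Corollary 2.** *Suppose that one distribution $P$ maximizes $E_0(\rho,\cdot)$ for all $\rho\in[0,1]$. Write $R_1=R_1(P)$ and $R_{\rm cr}=E_0'(1)$, and suppose that*
$$2R_0-R_1<R_{\rm cr}.\tag{16}$$
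*Then the following hold.*

1. *$E_N(R)=E_{\rm J}(R)$ for all $R>R_0$.*
2. *$E_N(R)\to R_0-R_{\rm cr}$ as $R\downarrow R_0$, whereas $E_N(R)>R_1-R_0>R_0-R_{\rm cr}$ for all $R<R_0$.*
3. *Let $2R_0-R_1<\lambda<R_{\rm cr}$. If $R<R_0$, there are codebooks with $\Pr\{N>2^{n\lambda}\}\to0$. If $R>R_0$, this probability tends to one for all codebooks and decoders.*

*Proof:* Concavity gives $E_0(\rho)\le R_0-(1-\rho)R_{\rm cr}$. So for $R>R_0$ and $\rho\ge1/2$,
$$\frac{E_0(\rho)-\rho R}{1-\rho}+R=\frac{E_0(\rho)-(2\rho-1)R}{1-\rho}\le2R_0-R_{\rm cr}<R_1.$$
The second term in Thm. 3 is therefore never needed, and this proves the first claim.

The same concavity bound gives $E_{\rm J}(R)\le R_0-R_{\rm cr}$ for $R>R_0$. Letting $R\downarrow R_0$ and then $\rho\to1$ in (3) shows that this value is the limit. For $R<R_0$, taking $\rho$ near $1$ in Thm. 3 gives $E_N(R)\ge R_1-R$. This proves the second claim.

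For the third claim, use Markov's inequality with $\mathbb EN\le2^{n(2R-R_1)+o(n)}$ when $R<R_0$. When $R>R_0$, use Thm. 4 and $R-E_{\rm J}(R)>R_{\rm cr}$. ∎

The third claim makes the cutoff rate an exact capacity, with no restriction on the decoder. Its classical meaning concerns the computational effort of sequential decoding [13].

### C. A Fixed Fraction of Errors

We now turn to the criterion proposed in [1]. Let $D_\theta(n,R)$ be the minimum of $\Pr\{N>\theta m\}$ over all codebooks and decoders.

**Theorem 6.** *For $0<\theta<1$ and $R_{\rm cr}<R<\mathsf C$,*
$$\lim_{n\to\infty}-\frac1{mn}\log D_\theta(n,R)=\theta E_{\rm sp}(R),$$
*and independent decoding attains this limit.*

*Proof:* Take a code whose maximal error probability is at most $2^{-n(E_{\rm r}(R)-o(1))}$ [10], and decode each barcode independently. The errors are independent, so $\Pr\{N>\theta m\}\le2^m\,2^{-\theta mn(E_{\rm r}(R)-o(1))}$. At these rates, $E_{\rm r}(R)=E_{\rm sp}(R)$.

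For the converse, fix $\theta<\theta'<1$ and a small $\delta>0$, and let $k=\lceil\theta'm\rceil$. By (2), each type $P$ has a channel $V_P$ with $I(P,V_P)\le R-2\delta$ and $D(V_P\|W|P)\le E_{\rm sp}(R-2\delta)$. Replace the output laws of the first $k$ bees by the corresponding laws of Prop. 3, and write $\widetilde{\Pr}$ for the resulting measure. Then
$$\Pr\{N>\theta m\}\ge\big(2^{-n(E_{\rm sp}(R-2\delta)+\delta)-1}\big)^k\,\widetilde{\Pr}\{N>\theta m\}.$$
The new laws are all bounded by $2^{n(R-\delta)+1}\sum_P(PV_P)^n$, whose mass is at most $k\,2^{-n\delta+o(n)}$. Reveal the other bees to the decoder and apply Prop. 1. On average, only $O(k/n)$ of the $k$ bees are correctly identified, so $\widetilde{\Pr}\{N>\theta m\}\to1$. Finally, let $\delta\to0$ and $\theta'\to\theta$, using the continuity of $E_{\rm sp}$ at $R$. ∎

## V. A Numerical Example

For BSC($p$), uniform inputs maximize $E_0(\rho,\cdot)$ for every $\rho$. Appendix C verifies (16) for $0.01\le p<1/2$. Carrying out the maximization in (3) gives, for $R_0<R\le\mathsf C$,
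$$R=1-H(\omega)+D(\omega\|p),\qquad E_N(R)=D(\omega\|p),\qquad p\le\omega<\frac{\sqrt p}{\sqrt p+\sqrt{1-p}}.$$
Thus the best codebook misidentifies $2^{n(1-H(\omega))+o(n)}$ bees on average.

For $p=0.01$, the value used in [1], we have $R_0\approx0.738$ and $\mathsf C\approx0.919$. The table compares the optimal exponents of the two kinds of decoding.

| $R$ | $\downarrow 0.738$ | 0.747 | 0.773 | 0.825 | 0.919 |
|---|---|---|---|---|---|
| Joint, $E_N(R)$ | 0.179 | 0.113 | 0.060 | 0.019 | 0 |
| Independent, $E_{\rm sp}(R)$ | 0.047 | 0.042 | 0.031 | 0.013 | 0 |

Just below $R_0$, the exponent $E_N(R)$ exceeds $0.205$. The jump is larger for $p=0.1$, where $R_0\approx0.322$. Below this rate, fewer than $2^{0.088n}$ bees need be misidentified. Above it, every scheme misidentifies more than $2^{0.188n}$ bees.

## VI. Discussion

We determined the exponent of the misidentified fraction at high rates for every DMC with $R_0<\mathsf C$. Joint decoding strictly improves this exponent. By Thm. 6, the improvement disappears above the critical rate if an error is declared only when a fixed fraction of the bees is wrong.

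We have not determined $E_N(R)$ at all rates, nor the exponent of $\Pr\{N\ge1\}$ studied in [1]. Theorem 1 and Corollary 1 reduce $E_N(R)$ to the minimization of $\Phi_{1/2}$ over codebooks. At low rates, however, that minimization depends on the best achievable minimum distance.

Some restriction such as $R>R^*$ or (16) is necessary. For the BSC, the pairing argument of [1, Sec. IV] and the Hamming bound give $E_N(R_0)=O(\sqrt p)$ as $p\to0$. In contrast, $R_0-R_{\rm cr}$ has order $\sqrt p\log(1/p)$. So on very clean channels, swaps dominate just above the cutoff rate, and the exponent there remains open.

## Appendix A: Proofs of Props. 1 and 2

*Proof of Prop. 1:* We may assume that the decoder is deterministic. Let $N_{\rm c}$ be the number of correctly identified bees, and put $w\triangleq k/\mu$. Extending the sum over permutations to all maps from positions to bees, we get
$$\begin{aligned}
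\mathbb E\,w^{N_{\rm c}}&=\frac1{k!}\sum_{y_1,\dots,y_k}\sum_\sigma\prod_tV_{\sigma(t)}(y_t)\,w^{\mathbf 1\{\nu(t)=\sigma(t)\}}\\
&\le\frac1{k!}\sum_{y_1,\dots,y_k}\prod_t\Big(\sum_iV_i(y_t)+wM(y_t)\Big)=\frac{(2k)^k}{k!}\le(2e)^k.
\end{aligned}$$
Jensen's inequality gives $\mathbb EN_{\rm c}\cdot\ln w\le k\ln(2e)$. ∎

*Proof of Prop. 2:* Rescale so that $\sum_yM(y)=1$ and $\sum_ir_i=k^2/\Gamma$. Put $q_i\triangleq\sum_yQ_i(y)$ and $\mu\triangleq k/\sqrt\Gamma$. Call bee $i$ *regular* if $q_i>0$ and $r_i\le\mu q_i$. The expected number of marked bees that are not regular is at most $\sum_ir_i/\mu=k/\sqrt\Gamma$.

Let $\mathcal S$ be the set of marked regular bees, so that $\mathbb E|\mathcal S|\le k$. Condition on $\mathcal S$ and on the positions and outputs of all other bees. The bees of $\mathcal S$ are then uniformly arranged in the remaining positions. Their outputs are independent, with laws $Q_i/q_i\le\mu M$.

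If $|\mathcal S|\ge k\Gamma^{-1/4}$, then by Prop. 1 at most $4|\mathcal S|\ln(2e)/\ln\Gamma$ of them are correctly identified on average. Otherwise, at most $k\Gamma^{-1/4}$ are. The total is at most
$$k\Big(\Gamma^{-1/2}+\Gamma^{-1/4}+\frac{4\ln(2e)}{\ln\Gamma}\Big)\le\frac{k}{\ln\Gamma}\Big(\frac2e+\frac4e+4\ln(2e)\Big)\le\frac{9k}{\ln\Gamma}.\qquad∎$$

## Appendix B: Proof of Prop. 3

Under $V^n(\cdot|\boldsymbol c)$, the variables
$$\log\frac{V^n(y|\boldsymbol c)}{W^n(y|\boldsymbol c)}\qquad\text{and}\qquad\log\frac{V^n(y|\boldsymbol c)}{(PV)^n(y)}$$
are sums of independent terms, with means $nD$ and $nI$. Their variances are at most $n$ times a constant that depends only on $W$. Indeed, $\sum_yv(y)\log^2v(y)$ is bounded over distributions $v$ on $\mathcal Y$, and $V(y|x)P(x)>0$ implies $W(y|x)>0$.

By Chebyshev's inequality, for large $n$ both variables are at most their means plus $n\delta$ with probability at least $1/2$. Let $\tilde V_{\boldsymbol c}$ be $V^n(\cdot|\boldsymbol c)$ conditioned on this event. ∎

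## Appendix C: Condition (16) for the BSC

Put $Z=\sqrt{4p(1-p)}$ and $u=(1-Z)/(1+Z)$. For $0.01\le p<1/2$, we have $0<u<0.67$. From $R_0=1-\log(1+Z)$ and $R_1=1-\log(1+Z^2)$, we get $2R_0-R_1=\log(1+u^2)$. Also,
$$R_{\rm cr}=1-H\Big(\frac{1-\sqrt u}2\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{u^j}{2j(2j-1)}.$$
Keep three terms of this series, and use $\ln(1+u^2)\le u^2-u^4/2+u^6/3$. It then suffices to show that
$$\frac{11}{12}u-\frac{u^2}{30}-\frac{u^3}2+\frac{u^5}3<\frac12.$$
The left side is increasing on $[0,0.67]$, and at $u=0.67$ it is less than $0.494$. ∎
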